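\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\FF{\mathbb{F}}
\def\EE{\mathcal{E}}
\def\OO{\mathcal{O}}
\def\gg{\mathfrak{g}}
\def\ff{\mathfrak{f}}
\def\pp{\mathfrak{p}}
\def\rr{\mathfrak{r}}
\def\gr{{\sf gr}}
\def\CE{{\sf CE}}
\def\Kos{{\sf Kos}}
\def\Tot{{\sf Tot}}

\title[Homology under the Lazard correspondence]{On homology of $p$-groups \\ under the Lazard correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the integral homology of a finite $p$-group of class less than $p$ with the simplicial homology of its Lazard Lie ring. For odd $p$ and $c<p$ we show that the $n$-th homology groups are isomorphic for all groups of class at most $c$ if and only if $(n-1)(c-1)\leq p-2.$ In particular, the Lazard correspondence preserves the Schur multiplier also in the remaining case $c=p-1.$ We prove a version with coefficients as well. The main tool is a derived form of the pure acyclicity of the Koszul complex over a principal ideal domain.
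\end{abstract}

\maketitle

\section*{Introduction}

The Lazard correspondence \cite{Laz54} identifies finite $p$-groups of class $c<p$ with nilpotent Lie rings of $p$-power order and of the same class. It preserves subgroups, quotients and automorphisms. This paper answers the question of the degrees in which it preserves homology.

For torsion-free $p$-adic analytic groups the question goes back to Lazard, who proved a comparison theorem with rational coefficients and left the integral case as a problem \cite{Laz65}. Huber, Kings and Naumann obtained an integral theorem for equi-$p$-valued groups \cite{HKN}; the mod $p$ question for saturable groups is discussed in \cite{GGG}. For non-abelian groups with torsion, the comparison theorems that we know of concern only the first few degrees.
\begin{enumerate}
\item Eick, Horn and Zandi \cite{EHZ} proved that a finite $p$-group and its Lie ring have isomorphic {\it Schur multipliers} when $c\leq p-2.$
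\item Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{GG} made this isomorphism natural and allowed {\it coefficients} in a module on which the action has length $d.$ They compared $H^1$ for $d<p-1$ and $H^2$ for $c+d<p.$ In degree three they obtained a result for relative cohomology only, because the middle terms of a crossed extension need not lie in the domain of the correspondence.
\end{enumerate}
This leaves open the multiplier for $c=p-1$ and all degrees $n\geq 3.$

From degree three on, one first has to choose a homology theory for Lie rings. Ivanov, Pavutnitskiy, Romanovskii and Zaikovskii \cite{IPRZ} study five theories, which agree over a field but not over $\ZZ.$ The Chevalley--Eilenberg homology is not suitable, since it vanishes in degree three for $\ZZ/p.$ We show that the {\it simplicial homology} $H^{\sf S}_*$ is suitable, and we find the exact range. Everywhere $p$ is an odd prime; for $p=2$ the correspondence covers abelian groups only.

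\bigskip

\noindent {\bf Theorem} (Theorem \ref{th_main}). {\it Let $1\leq c<p$ and $n\geq 1.$ An isomorphism
$$H_n(G,\ZZ)\cong H_n^{\sf S}(L)$$
exists for every finite $p$-group $G$ of class at most $c,$ with Lie ring $L,$ if and only if
$$(n-1)(c-1)\leq p-2.$$}

The isomorphism is natural if $(n-1)(c-1)\leq p-3$ or $n=2$ (Theorem \ref{th_trivial}). Thus the Schur multiplier is naturally preserved on the whole domain of the correspondence (Corollary \ref{cor_schur}). The positive part holds for pro-$p$ groups and with coefficients.

\bigskip

\noindent {\bf Theorem} (Theorem \ref{th_coeff}). {\it Let $G$ be a finitely generated pro-$p$ group of class at most $c<p$ with Lie algebra $L,$ and let $M$ be a finitely generated $\ZZ_p$-module with an action of length at most $d.$ If $n\geq 1$ and $(n-1)(c-1)+d\leq p-2,$ then there is a natural isomorphism
$$H_n(G,M)\cong H_n^{\sf S}(L,M).$$}

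\noindent For $n=1,2$ these are the bounds of \cite{GG}. As an application we express the mod $p$ homology of groups such as the unitriangular group $U_m(\ZZ/p^k),$ in our range of degrees, through ordinary Lie algebra homology over $\FF_p$ (Proposition \ref{prop_formula}). One point remains undecided.

\bigskip

\noindent {\bf Question.} {\it Can the isomorphism $H_n(G,\ZZ)\cong H_n^{\sf S}(L)$ be chosen natural when $n\geq 3$ and $(n-1)(c-1)=p-2$?}

\bigskip

The proof rests on an idea of \cite[\S\S 5, 6]{IPRZ}. There a module over a principal ideal domain is decomposed into cyclic summands to show that its Koszul complex is pure acyclic. The Poincar\'e--Birkhoff--Witt filtration then shows that the Chevalley--Eilenberg complex and the bar complex have the same homology, with no flatness assumption. We need the same statement for all derived functors of these complexes.

\bigskip

\noindent {\bf Theorem} (Theorem \ref{th_kos}). {\it Let $P_\bullet$ be a free simplicial resolution of a finitely generated $\ZZ_p$-module and $X$ be any simplicial module. Then for all $k\geq 1$ and $s\geq 0$ the following complex is exact:
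$$0\to \pi_s(X\otimes \Lambda^kP_\bullet)\to \pi_s(X\otimes P_\bullet\otimes \Lambda^{k-1}P_\bullet)\to \dots \to \pi_s(X\otimes S^kP_\bullet)\to 0.$$}

We resolve $G$ by torsion-free groups and filter the bar complexes by {\it excess}, that is, by the lower central weight minus the bar degree. The complexes of $G$ and of $L$ coincide modulo excess $p-1,$ because this is where the exponential series acquires a denominator. The theorem above shows that excess greater than $(n-1)(c-1)$ does not contribute to $H_n.$

Several other ingredients are classical. Passing from weight to excess is a shift of the kind used by Deligne \cite{Del}. The description of the graded group ring goes back to Lazard \cite{Laz65} and Quillen \cite{Qui}. The counterexample in Section \ref{sec_sharp} uses a $(p-1)$-st power of an inner derivation, a mechanism familiar from the cohomology of restricted Lie algebras \cite{May}.

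\section{Reminder on simplicial homology}

Unless stated otherwise, modules, Lie algebras and tensor products are over $\ZZ_p.$ A simplicial module is called {\it free} if its components are free. A weak equivalence of free simplicial modules is a homotopy equivalence, so it is preserved by every functor applied degreewise \cite{DP}. We write $U^+\gg$ for the augmentation ideal of $U\gg.$

\subsection{The Lazard correspondence}
Let $L$ be a finitely generated Lie algebra of class less than $p.$ The Baker--Campbell--Hausdorff formula makes it a pro-$p$ group $\exp L$ of the same class. This is an isomorphism onto the category of finitely generated pro-$p$ groups of class less than $p$ (see \cite{Laz54}, \cite[\S 2]{GG}).

For a right $L$-module $M$ we set $M^i=M\cdot (U^+L)^i.$ The action has {\it length at most} $d$ if $M^d=0.$ For $d<p$ the formula $m\cdot \exp(x)=\sum_{i<d}mx^i/i!$ makes $M$ a module over $G=\exp L,$ and it identifies the actions of length at most $d$ on the two sides \cite[Th.~A]{GG}. We denote by $H_*(G,M)$ the continuous homology. For finite $G$ and $n\geq 1$ we have $H_n(G,\ZZ_p)=H_n(G,\ZZ).$

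\subsection{Simplicial homology}
Let $\CE(\gg,M)=M\otimes \Lambda^*\gg$ be the Chevalley--Eilenberg complex. Take a simplicial resolution $\pp_\bullet\to L$ by free Lie algebras, for example the comonad resolution, and set
$$H_*^{\sf S}(L,M)=H_*(\Tot\: \CE(\pp_\bullet,M)).$$
For trivial coefficients in the ground ring this is the simplicial homology $H^{\sf S}_*(L)$ of \cite{IPRZ}; see the proof of \cite[Th.~3.2]{IPRZ}. If $L$ is a Lie ring of $p$-power order, the ground rings $\ZZ$ and $\ZZ_p$ give the same groups in positive degrees. Indeed, over $\ZZ$ the groups $\pi_s\Lambda^j\pp_\bullet$ with $j\geq 1$ are finite $p$-groups, and $\ZZ_p$ is flat over $\ZZ.$

The {\it \v{C}ech nerve} of a surjection $\ff\to L$ is the simplicial resolution of $L$ with components $\ff_s=\ff\times_L\dots\times_L\ff$ ($s+1$ factors).

\begin{lemma}\label{lemma_cech}
If $\ff$ is free as a module, then $H_*^{\sf S}(L,M)\cong H_*(\Tot\: \CE(\ff_\bullet,M)).$ The isomorphism is compatible with morphisms of surjections.
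\end{lemma}
\begin{proof}
A lift $\pp_0\to \ff$ of $\pp_0\to L$ extends uniquely to a morphism $\pp_\bullet\to \ff_\bullet.$ It is a weak equivalence of free simplicial modules. Hence it induces isomorphisms on $\pi_*(M\otimes \Lambda^j(-))$ and on the homology of the total complexes. Any two morphisms of simplicial Lie algebras into a \v{C}ech nerve that agree over $L$ are homotopic, which gives the compatibility.
\end{proof}

For such $\ff,$ the {\it derived Chevalley--Eilenberg homology} of \cite[\S 3]{IPRZ}, with coefficients, is
$$H^{\sf CE}_{j,s}(L,M)=H_j\big(\pi_s(M\otimes \Lambda^*\ff_\bullet)\big).$$
For $s=0$ this is the homology of $\CE(L,M).$ If $\ff,$ $L$ and $M$ are graded, so are these modules. We call this grading the {\it weight}.

\begin{lemma}\label{lemma_weights}
Let $\gg=\gg_1\oplus \dots \oplus \gg_c$ be a graded Lie algebra generated by $\gg_1,$ and let $N=N_0\oplus \dots \oplus N_{d-1}$ be a graded $\gg$-module. Let $n\geq 1.$ If
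$$j+s\leq n \hspace{1cm}\text{and}\hspace{1cm} w-j\geq (n-1)(c-1)+d,$$
then the component of weight $w$ of $H^{\sf CE}_{j,s}(\gg,N)$ vanishes.
\end{lemma}
\begin{proof}
Take for $\ff$ a free nilpotent Lie algebra of class $c.$ The weights of $N\otimes \Lambda^j\ff_\bullet$ are at most $jc+d-1.$ This settles the case $j\leq n-1.$

Let $j=n$ and $s=0,$ so that $w>(n-1)c+d.$ We show that every monomial $m\otimes y_1\wedge \dots \wedge y_n$ of weight $w$ with homogeneous factors is a boundary. The proof is by induction on the least weight $\mu$ of the $y_i.$ If $\mu=1,$ the bound on $w$ forces the monomial to be zero. Otherwise we may assume that $y_1=[x,y],$ where $x\in \gg_1$ and $y\in \gg_{\mu-1}.$ The boundary of $m\otimes x\wedge y\wedge y_2\wedge \dots \wedge y_n$ consists of our monomial, up to sign, and of monomials that still contain $x$ or $y$ as an exterior factor. These are boundaries by induction.
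\end{proof}

\section{Koszul complexes}

\subsection{Derived purity}
For a module $P$ let $\Kos(P,k)$ be the Koszul complex with components $\Kos_j(P,k)=S^{k-j}P\otimes \Lambda^jP.$ It is exact if $P$ is free and $k\geq 1,$ and
\begin{equation}\label{eq_sum}
\Kos(P'\oplus P'',k)\cong \bigoplus_{k'+k''=k}\Kos(P',k')\otimes \Kos(P'',k'')
\end{equation}
(see \cite[Lemma 5.3, Th.~5.7]{IPRZ}).

\begin{definition}
A short exact sequence $0\to A\to B\to C\to 0$ of free simplicial modules is {\it homotopy split} if there is a non-negatively graded complex of free modules $C'$ and a chain map $C'\to B$ such that the composite $C'\to C$ is a quasi-isomorphism.
\end{definition}

\begin{lemma}\label{lemma_split}
If such a sequence is homotopy split, then for every simplicial module $X$ and every $s$ the sequence
$$0\to \pi_s(X\otimes A)\to \pi_s(X\otimes B)\to \pi_s(X\otimes C)\to 0$$
is exact.
\end{lemma}
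\begin{proof}
The sequence splits in each degree, so it stays exact after tensoring with $X.$ The map $C'\to C$ is a chain homotopy equivalence. By the Eilenberg--Zilber theorem, $\pi_*(X\otimes B)\to \pi_*(X\otimes C)$ is therefore surjective.
\end{proof}

\begin{theorem}\label{th_kos}
Let $P_\bullet$ be a free simplicial resolution of a finitely generated module and $X$ be a simplicial module. Then the complex $\pi_s(X\otimes \Kos_*(P_\bullet,k))$ is exact for all $k\geq 1$ and $s\geq 0.$
\end{theorem}
\begin{proof}
Up to homotopy equivalence, $P_\bullet$ is a finite direct sum of resolutions of cyclic modules. Suppose that the statement holds for $P'_\bullet$ and all $X.$ Then for $k'\geq 1$ the double complex
$$\pi_s\big(X\otimes \Kos_*(P'_\bullet,k')\otimes \Kos_*(P''_\bullet,k'')\big)$$
has exact rows. So by \eqref{eq_sum} it suffices to treat a cyclic module. For $\ZZ_p$ we take the constant resolution, and the complex consists of one isomorphism.

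Let $P_\bullet$ resolve $\ZZ/p^a.$ For an injection $K_1\to K_0$ of free modules, the derived functors of $S^m$ and $\Lambda^m$ on its cokernel are computed by the complexes with components $S^{m-i}K_0\otimes \Lambda^iK_1$ and $\Lambda^{m-i}K_0\otimes \Gamma^iK_1$ in degree $i$ (see \cite[Ch.~I, \S 4.3]{Ill}, \cite{Kock}). Take $K_0$ and $K_1$ of rank one. We obtain that, for $m\geq 1,$ the homotopy of $S^mP_\bullet$ lies in degree $0$ and that of $\Lambda^mP_\bullet$ lies in degree $m-1.$ By the K\"unneth formula, for $1\leq j\leq k-1$ the homotopy of $\Kos_j=\Kos_j(P_\bullet,k)$ lies in degrees $j-1$ and $j.$

Let $Z_j\subseteq \Kos_j$ be the cycles of the Koszul differential. Then $Z_0=S^kP_\bullet,$ $Z_{k-1}\cong \Lambda^kP_\bullet,$ and there are short exact sequences of free simplicial modules
\begin{equation}\label{eq_Z}
0\longrightarrow Z_j\longrightarrow \Kos_j\longrightarrow Z_{j-1}\longrightarrow 0, \hspace{1cm} 1\leq j\leq k-1.
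\end{equation}
Ascending induction on $j$ gives $\pi_iZ_j=0$ for $i>j.$ Descending induction gives $\pi_iZ_j=0$ for $i<j.$ Hence $\pi_{j-1}\Kos_j\to \pi_{j-1}Z_{j-1}$ is an isomorphism onto the only homotopy group of $Z_{j-1}.$

Let $C'$ be a free resolution of this group, placed in degrees $j-1$ and $j.$ Since it has length one, there is a chain map $C'\to \Kos_j$ inducing an isomorphism on homology in degree $j-1.$ So the sequences \eqref{eq_Z} are homotopy split, and Lemma \ref{lemma_split} finishes the proof.
\end{proof}

\subsection{The bar complex}
Let $\gg$ be a Lie algebra which is finitely generated as a module. Let $\pp\to \gg$ be a surjection from a Lie algebra which is free as a module, and let $\pp_\bullet$ be its \v{C}ech nerve. Set $U=U\pp_\bullet$ and denote by $U_{\leq k}$ the Poincar\'e--Birkhoff--Witt filtration.

\begin{lemma}\label{lemma_pbw}
The sequences $0\to U_{\leq k-1}\to U_{\leq k}\to S^k\pp_\bullet\to 0$ are homotopy split.
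\end{lemma}
\begin{proof}
Write $\gg$ as a direct sum of cyclic modules $\ZZ_pe_1,\dots,\ZZ_pe_r.$ Let $P^i_\bullet$ be the \v{C}ech nerve of $\ZZ_p\to \ZZ_pe_i,$ regarded as an abelian simplicial Lie algebra. A lift of $e_i$ to $\pp$ defines a morphism of simplicial Lie algebras $P^i_\bullet\to \pp_\bullet.$ The sum of these morphisms is a weak equivalence of simplicial modules $P_\bullet=\bigoplus_i P^i_\bullet\to \pp_\bullet.$ Multiplication in a fixed order gives a simplicial map
$$SP_\bullet=UP^1_\bullet\otimes \dots \otimes UP^r_\bullet\longrightarrow U.$$
It sends $S^kP_\bullet$ to $U_{\leq k},$ and the composite $S^kP_\bullet\to S^k\pp_\bullet$ is a homotopy equivalence.
\end{proof}

\begin{theorem}\label{th_bar}
Let $N$ be a right $\gg$-module and $s\geq 0.$ Apply $\pi_s$ to the components $N\otimes (U^+)^{\otimes j}$ of the normalized bar complex. The $j$-th homology of the resulting complex is isomorphic to $H^{\sf CE}_{j,s}(\gg,N).$ In the graded case the isomorphism preserves weights.
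\end{theorem}
\begin{proof}
Let $V_i=U\otimes \Lambda^i\pp_\bullet$ be the Chevalley--Eilenberg resolution of $\ZZ_p.$ We claim that $\pi_s(X\otimes V_*)$ is a resolution of $\pi_sX$ for every simplicial module $X.$ Filter $V_*$ by the subcomplexes $U_{\leq k-*}\otimes \Lambda^*\pp_\bullet.$ The successive quotients are the complexes $\Kos(\pp_\bullet,k).$ By Lemmas \ref{lemma_split} and \ref{lemma_pbw}, the functor $\pi_s(X\otimes -)$ takes this filtration to an exhaustive filtration with quotients $\pi_s(X\otimes \Kos_*(\pp_\bullet,k)).$ The quotient with $k=0$ is $\pi_sX,$ and the others are exact by Theorem \ref{th_kos}. This proves the claim.

Now tensor the bar resolution of $N$ with $V_*$ over $U$ and apply $\pi_s.$ We obtain a double complex
$$D_{j,i}=\pi_s\big(N\otimes (U^+)^{\otimes j}\otimes U\otimes \Lambda^i\pp_\bullet\big).$$
For fixed $j$ it is a resolution of $\pi_s(N\otimes (U^+)^{\otimes j}),$ by the claim. For fixed $i$ it is a resolution of $\pi_s(N\otimes \Lambda^i\pp_\bullet),$ because the standard contraction of the bar resolution is natural and hence simplicial. The two augmentations give the required isomorphism.
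\end{proof}

\section{The excess filtration}

\subsection{Two lattices}
Fix $c<p.$ A {\it filtered lattice} is a Lie algebra $\ff$ with a filtration $\ff=\ff^1\supseteq \dots \supseteq \ff^{c+1}=0$ such that $[\ff^i,\ff^j]\subseteq \ff^{i+j}$ and $\gr\: \ff$ is a free module of finite rank.

Choose a basis $x_1,\dots,x_r$ adapted to the filtration, with weights $w_1\leq \dots \leq w_r.$ For $\alpha\in \ZZ_{\geq 0}^r$ set $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ and $w(\alpha)=\sum \alpha_iw_i.$ The filtration of $\ff$ induces the {\it weight filtration} $F^w$ on $U\ff,$ and $F^w$ has the basis $\{x^\alpha\mid w(\alpha)\geq w\}.$ The completions of $U\ff$ and $U\ff\otimes \QQ_p$ are
$$A^{\sf L}=\prod_\alpha \ZZ_p\,x^\alpha\ \subseteq\ A_{\QQ}=\prod_\alpha \QQ_p\,x^\alpha.$$

Set $\Gamma=\exp \ff$ and $A^{\sf G}=\ZZ_p[[\Gamma]].$ The map $(\lambda_i)\mapsto \prod_i\exp(\lambda_ix_i)$ is a homeomorphism $\ZZ_p^r\to \Gamma.$ By Mahler's theorem the ordered products $\prod_i(\exp(x_i)-1)^{\alpha_i}$ therefore form a topological basis of $A^{\sf G}.$ The exponential series defines a ring homomorphism $A^{\sf G}\to A_\QQ,$ which sends them to
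$$y^\alpha=\prod_i(e^{x_i}-1)^{\alpha_i}=x^\alpha+(\text{terms of greater weight}).$$
So this homomorphism is injective. For the induced filtration, $F^wA^{\sf G}$ has the topological basis $\{y^\alpha\mid w(\alpha)\geq w\},$ and
$$\gr\: A^{\sf G}=U(\gr\: \ff)=\gr\: A^{\sf L}.$$

\begin{lemma}\label{lemma_psi}
There is an isomorphism of filtered modules $\psi:A^{\sf G}\to A^{\sf L}$ such that $\psi(1)=1$ and
$$\psi(a)-a\in F^{w+p-1}A_\QQ \hspace{1cm} \text{for all } a\in F^wA^{\sf G}.$$
Up to maps that raise the weight by at least $p-1,$ it is unique, multiplicative, and natural with respect to morphisms of filtered lattices.
\end{lemma}
\begin{proof}
We have $e^x-1=x\sum_{m\geq 0}x^m/(m+1)!,$ and $(m+1)!$ is a unit for $m\leq p-2.$ So the terms of $y^\alpha$ of weight less than $w(\alpha)+p-1$ have coefficients in $\ZZ_p.$ Let $\psi(y^\alpha)$ be the sum of these terms. This map is unitriangular, hence a filtered isomorphism. The last assertion holds because both inclusions into $A_\QQ$ are multiplicative and natural, and $A^{\sf L}\cap F^wA_\QQ=F^wA^{\sf L}.$
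\end{proof}

\subsection{Two double complexes}
Let $L$ be a finitely generated Lie algebra of class at most $c,$ filtered by its lower central series, and let $G=\exp L.$ Let $M$ be a finitely generated $\ZZ_p$-module with an action of $L$ of length at most $d<p,$ filtered by the $M^i.$

A {\it cover} of $L$ is a filtered lattice $\ff$ with a homomorphism $\ff\to L$ that maps $\ff^i$ onto $\gamma_i(L)$ for each $i.$ For example, a free nilpotent Lie algebra of class $c$ on a finite set of generators of $L$ is a cover. Let $\rr$ be the kernel of a cover. Filter the components of its \v{C}ech nerve by
$$\ff_s^i=\ff_s\cap (\ff^i)^{s+1}\cong \ff^i\oplus (\rr\cap \ff^i)^s.$$
Then each $\ff_s$ is a filtered lattice, and $\gr\: \ff_\bullet$ is the \v{C}ech nerve of $\gr\: \ff\to \gr\: L.$

Let $A_s$ denote one of the two algebras $A^{\sf G},$ $A^{\sf L}$ attached to $\ff_s,$ and let $A_s^+=F^1A_s.$ The completed normalized bar complexes form a double complex
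$$T_{j,s}=M\,\hat\otimes\, (A_s^+)^{\hat\otimes j}.$$
We denote its total complex by $T=T^{\sf G}$ or $T=T^{\sf L},$ and the total differential by $D.$ The weight filtration $F^w$ of $T_{j,s}$ is the tensor product filtration. It is complete, and in both cases
\begin{equation}\label{eq_gr}
\gr\: T_{j,s}=\gr\: M\otimes (U^+(\gr\: \ff_s))^{\otimes j}.
\end{equation}

\begin{lemma}\label{lemma_T}
There are isomorphisms, compatible with morphisms of covers and of coefficients,
$$H_*(T^{\sf G})\cong H_*(G,M), \hspace{7mm} H_*(T^{\sf L})\cong H^{\sf S}_*(L,M), \hspace{7mm} H_*(\gr\: T)\cong H^{\sf S}_*(\gr\: L,\gr\: M).$$
\end{lemma}
\begin{proof}
The simplicial group $\exp \ff_\bullet$ is the \v{C}ech nerve of $\exp \ff\to G.$ This surjection of profinite groups has a continuous section preserving $1,$ and such a section provides extra degeneracies. So for each $j$ the complex $T^{\sf G}_{j,*}$ is a resolution of the $j$-th component of the completed bar complex of $G.$ This gives the first isomorphism.

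For a Lie algebra which is free as a module, antisymmetrization is a quasi-isomorphism from the Chevalley--Eilenberg complex to the bar complex \cite[Ch.~XIII, \S 7]{CE}. Applied to $\gr\: \ff_s,$ together with Lemma \ref{lemma_cech}, this gives the third isomorphism. It also shows that $\CE(\ff_s,M)\to T^{\sf L}_{*,s}$ is a quasi-isomorphism on associated graded complexes. Both filtrations are complete, so this map is a quasi-isomorphism. Lemma \ref{lemma_cech} then gives the second isomorphism.
\end{proof}

\begin{definition}
The {\it excess filtration} of $T$ is given by
$$\EE^eT=\bigoplus_{j,s}F^{e+j}T_{j,s}.$$
\end{definition}

This is a decreasing filtration by subcomplexes with $\EE^0T=T,$ and it is complete in each total degree. The simplicial differential preserves it, and the bar differential maps $\EE^e$ to $\EE^{e+1}.$

Choose $\psi$ for each $\ff_s$ and set $\Psi=1\otimes \psi^{\otimes j}:T^{\sf G}_{j,s}\to T^{\sf L}_{j,s}.$ This is an isomorphism of filtered modules. The elements $a$ and $\psi(a)$ act on $M$ in the same way, since $d\leq p-1.$ Hence by Lemma \ref{lemma_psi}
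\begin{equation}\label{eq_defect}
D\Psi-\Psi D \ \text{ raises the weight by at least } p-1.
\end{equation}
Since $D$ does not increase $j,$ this map also raises the excess by at least $p-1.$ The same estimate holds for the difference of two choices of $\Psi,$ and for the failure of $\Psi$ to commute with a morphism of covers. We have proved the following.

\begin{proposition}\label{prop_window}
For every $e\geq 0$ the map $\Psi$ induces an isomorphism of filtered complexes
$$\EE^eT^{\sf G}/\EE^{e+p-1}T^{\sf G}\cong \EE^eT^{\sf L}/\EE^{e+p-1}T^{\sf L}.$$
It does not depend on choices and is compatible with morphisms of covers and of coefficients.
\end{proposition}

\subsection{Vanishing in high excess}

\begin{proposition}\label{prop_vanishing}
Let $T$ be $T^{\sf G}$ or $T^{\sf L},$ and let $n\geq 1.$ If $q\leq n$ and $e\geq (n-1)(c-1)+d,$ then the map
$$H_q(\EE^eT)\longrightarrow H_q(\EE^{e-1}T)$$
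is zero.
\end{proposition}
\begin{proof}
Consider the spectral sequence of the excess filtration. The differential of $\EE^e/\EE^{e+1}$ is the simplicial one. So its first page is
$$E^e_q:=H_q(\EE^e/\EE^{e+1})=\bigoplus_{j+s=q}\pi_s(\gr^{e+j}T_{j,\bullet}).$$
The differential $d_1:E^e_q\to E^{e+1}_{q-1}$ is a sum $b+\lambda.$ Here $b$ is induced by the bar differential of \eqref{eq_gr}; it lowers $j$ by one and preserves the weight. The map $\lambda$ comes from the simplicial differential; it preserves $j$ and raises the weight by one.

By Theorem \ref{th_bar}, the homology of $b$ at the summand $(j,s)$ of $E^e_q$ is the component of weight $e+j$ of $H^{\sf CE}_{j,s}(\gr\: L,\gr\: M).$ It vanishes by Lemma \ref{lemma_weights}. Now take a $d_1$-cycle in $E^e_q.$ Its component with the least $j$ is a $b$-cycle, hence a $b$-boundary. Subtracting a $d_1$-boundary, we increase the least $j.$ As $j\leq q,$ the process stops. Thus $d_1$ is exact at $E^e_q.$

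Consequently every cycle $z\in \EE^eT_q$ can be written as $z=Dy+z',$ where $y\in \EE^{e-1}$ and $z'$ is a cycle in $\EE^{e+1}.$ Apply the same argument to $z',$ and so on. By completeness $z$ is the boundary of an element of $\EE^{e-1}.$
\end{proof}

\section{The comparison theorem}

\subsection{Proof of the comparison}
We keep the notation $L,$ $G,$ $M,$ $c,$ $d$ of the previous section.

\begin{theorem}\label{th_coeff}
Let $n\geq 1.$
\begin{enumerate}
\item If $(n-1)(c-1)+d\leq p-2,$ then there is an isomorphism
$$H_n(G,M)\cong H_n^{\sf S}(L,M),$$
natural in the pair $(L,M).$
\item If $(n-1)(c-1)+d\leq p-1$ and $M$ is finite, then $H_n(G,M)$ and $H_n^{\sf S}(L,M)$ are finite groups of the same order.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $T$ be $T^{\sf G}$ or $T^{\sf L},$ and let $m\geq (n-1)(c-1)+d.$ By Proposition \ref{prop_vanishing} the maps $H_q(\EE^m)\to H_q(T)$ vanish for $q=n-1,n.$ So there is a short exact sequence
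\begin{equation}\label{eq_ses}
0\longrightarrow H_n(T)\longrightarrow H_n(T/\EE^m)\overset{\partial}\longrightarrow H_{n-1}(\EE^m)\longrightarrow 0.
\end{equation}
By the same proposition, the map $H_{n-1}(\EE^{m+1})\to H_{n-1}(\EE^m)$ vanishes. Hence the map
\begin{equation}\label{eq_inj}
H_{n-1}(\EE^m)\longrightarrow H_{n-1}(\EE^m/\EE^{m+1})
\end{equation}
is injective.

(1) Take $m=p-2.$ By \eqref{eq_ses} and \eqref{eq_inj}, $H_n(T)$ is the kernel of the connecting homomorphism
$$H_n(T/\EE^m)\longrightarrow H_{n-1}(\EE^m/\EE^{m+1}).$$
This homomorphism is determined by the filtered complex $T/\EE^{p-1}.$ So Proposition \ref{prop_window} and Lemma \ref{lemma_T} give the isomorphism. Any morphism of Lie algebras lifts to their free nilpotent covers, where it preserves the filtrations. This proves naturality. Applied to the identity morphism, it also shows that the isomorphism does not depend on the free cover.

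(2) Take $m=p-1.$ The complex $T/\EE^m$ is finite in each degree, and it is the same for $T^{\sf G}$ and $T^{\sf L}.$ By \eqref{eq_ses} it remains to compare the orders of the groups $H_{n-1}(\EE^m).$ The map $H_{n-1}(\EE^m)\to H_{n-1}(\EE^{m-1})$ vanishes, so $H_n(\EE^{m-1}/\EE^m)$ surjects onto $H_{n-1}(\EE^m).$ By \eqref{eq_inj}, the group $H_{n-1}(\EE^m)$ is therefore isomorphic to the image of the connecting homomorphism
$$H_n(\EE^{m-1}/\EE^m)\longrightarrow H_{n-1}(\EE^m/\EE^{m+1}).$$
This image is determined by $\EE^{m-1}/\EE^{m+1}.$ Since $p-1\geq 2,$ it is the same for both complexes.
\end{proof}

\begin{theorem}\label{th_trivial}
If $n\geq 1$ and $(n-1)(c-1)\leq p-2,$ then
$$H_n(G,\ZZ_p)\cong H_n^{\sf S}(L).$$
The isomorphism can be chosen natural if $(n-1)(c-1)\leq p-3$ or $n=2.$
\end{theorem}
\begin{proof}
Take $M=\ZZ_p$ and $d=1.$ The modules $H_q(T)$ with $q\leq n$ are finitely generated by \eqref{eq_ses}. The complex $T$ is torsion-free, and $T/p^r$ is the complex attached to the coefficients $\ZZ/p^r.$ Hence
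$$|H_n(T/p^r)|=|H_n(T)/p^r|\cdot |{\sf Tor}(H_{n-1}(T),\ZZ/p^r)|.$$
By Theorem \ref{th_coeff}(2) the left hand side is the same for $T^{\sf G}$ and $T^{\sf L}.$ By induction on $n,$ so is the last factor. A finitely generated $\ZZ_p$-module $H$ is determined by the numbers $|H/p^r|,$ and the first assertion follows.

For $(n-1)(c-1)\leq p-3$ naturality is Theorem \ref{th_coeff}(1). Let $n=2$ and $m=p-1.$ By \eqref{eq_ses} and \eqref{eq_inj}, it is enough to check that $\Psi$ commutes with the connecting homomorphism
$$H_2(T/\EE^{p-1})\longrightarrow H_1(\EE^{p-1}/\EE^p).$$
Let $z=z_{2,0}+z_{1,1}+z_{0,2}\in T^{\sf G}_2$ satisfy $Dz\in \EE^{p-1}.$ The image of $z_{1,1}$ in $\gr^1T_{1,\bullet}=\gr^1\ff_\bullet$ is a $1$-cycle of a resolution. So after changing $z$ by a boundary we may assume that $z_{1,1}\in F^2.$ Also $z_{2,0}\in F^2.$ The map $D\Psi-\Psi D$ kills $z_{0,2},$ and it takes values in $T_{1,0}$ on the other two components. By \eqref{eq_defect} it sends $z$ to $F^{p+1}T_{1,0}\subseteq \EE^p,$ as required.
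\end{proof}

\begin{corollary}\label{cor_schur}
Let $G$ be a finite $p$-group of class at most $p-1.$ Present its Lie ring as a quotient $L=\ff/\rr$ of a free Lie ring. Then there is a natural isomorphism of Schur multipliers
$$H_2(G,\ZZ)\cong \frac{\rr\cap [\ff,\ff]}{[\rr,\ff]}.$$
\end{corollary}
\begin{proof}
The right hand side is naturally isomorphic to $H_2^{\sf S}(L)$ by \cite[Th.~8.4]{IPRZ}.
\end{proof}

\subsection{Example}
For quotients of lattices the answer can be written in terms of ordinary Lie algebra homology. The dual groups appear, for uniformly powerful $p$-groups, in the Bockstein spectral sequence of \cite{BP}.

\begin{proposition}\label{prop_formula}
Let $\gg$ be a Lie algebra of class at most $c<p$ which is a free module of finite rank. Set $\bar\gg=\gg/p\gg$ and $G=\exp(\gg/p^k\gg),$ where $k\geq 1.$ If $(n-1)(c-1)\leq p-2,$ then
$$\dim H_n(G,\FF_p)=\sum_{i+2j=n}\dim H_i(\bar\gg,\Gamma^j\bar\gg),$$
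where the homology on the right is taken over $\FF_p$ and $\Gamma^j$ denotes the divided power.
\end{proposition}
\begin{proof}
Let $\ff_\bullet$ be the \v{C}ech nerve of $\gg\to \gg/p^k\gg.$ The augmentation $\ff_\bullet/p\to \bar\gg$ is split by the diagonal. Its kernel $Q_\bullet$ is abelian, because $[p^k\gg,p^k\gg]\subseteq p\cdot p^k\gg.$ As a simplicial $\bar\gg$-module it is the Eilenberg--Mac Lane object $K(\bar\gg,1).$ Hence
$$\CE(\ff_\bullet,\FF_p)\cong \bigoplus_j \CE(\bar\gg,\Lambda^jQ_\bullet)[j].$$
By d\'ecalage \cite[Ch.~I, \S 4.3.2]{Ill}, the only homotopy group of $\Lambda^jQ_\bullet$ is $\Gamma^j\bar\gg,$ in degree $j.$ Now apply Lemma \ref{lemma_cech} and Theorem \ref{th_coeff}(2).
\end{proof}

Taking for $\gg$ the strictly upper triangular $m\times m$ matrices, with $2\leq m\leq p,$ we obtain a formula for $\dim H_n(U_m(\ZZ/p^k),\FF_p)$ whenever $(n-1)(m-2)\leq p-2.$

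\section{Sharpness of the bound}\label{sec_sharp}

\subsection{Example}
Assume that $c<p$ and $(n-1)(c-1)\geq p-1.$ Set $k=n-1$ and choose integers $c_1,\dots,c_k$ such that
$$1\leq c_i\leq c, \hspace{1cm} \sum_i(c_i-1)=p-1.$$
Let $K=\FF_{p^2}$ and let $\OO$ be its ring of Witt vectors. Let $\ff$ be the Lie algebra over $\OO$ with basis $x,$ $u_{i,e}$ ($1\leq i\leq k,$ $0\leq e<c_i$) in which the $u_{i,e}$ commute and
$$[x,u_{i,e}]=u_{i,e+1}, \hspace{1cm} u_{i,c_i}:=0.$$
Give $x$ weight $1$ and $u_{i,e}$ weight $e+1.$ We regard $\ff$ as a Lie algebra over $\ZZ_p$ and set $L=\ff/p\ff.$ Then $L\cong \gr\: L$ has class at most $c,$ and $\ff$ is a cover of $L.$ The group $G=\exp L$ is a semidirect product $X\ltimes A,$ where $X=Kx,$ $A=\bigoplus_iA_i$ and $A_i=\bigoplus_eKu_{i,e}.$

\begin{proposition}\label{prop_counter}
For this group $|H_n(G,\ZZ)|<|H_n^{\sf S}(L)|.$
\end{proposition}
\begin{proof}
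We extend the trivial coefficients from $\ZZ_p$ to $\OO.$ The decomposition $\OO\otimes \OO=\OO\times \OO$ gives $\ff\otimes \OO=\ff'\times \ff''.$ Here $\ff'$ is the factor on which the two $\OO$-module structures agree. It has a basis $x',u'_{i,e}$ with the same brackets as above. We use the same letters for the images in $L\otimes \OO.$ Set $v_i=u_{i,c_i-1}.$ The elements $x,v_1,\dots,v_k$ commute, so we can form the Pontryagin product
$$\omega=x'\cdot v_1'\cdots v_k'\in H_n(G,\OO).$$
We prove that (A) $\omega$ comes from $H_n(A,\OO);$ (B) $\omega=0;$ (C) the corresponding class in $H_n^{\sf S}(L)\otimes \OO$ is non-zero, and this implies the inequality.

(A) Let $N\subseteq \Lambda^k(A\otimes \OO)$ be the $K$-span of the elements $u'_{1,e_1}\wedge \dots \wedge u'_{k,e_k}.$ The Pontryagin product is an $X$-equivariant map $N\to H_k(A,\OO).$ Let $\ell$ be the operator on $N$ induced by the derivation $[x',-].$ Since $\sum (c_i-1)=p-1,$ we have $\ell^p=0,$ and $\alpha x\in X$ acts on $N$ as $\sum_{e<p}\alpha^e\ell^e/e!.$ Put
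$$u=u'_{1,0}\wedge \dots \wedge u'_{k,0}, \hspace{1cm} v=v'_1\wedge \dots \wedge v'_k.$$
Then $\ell^{p-1}u$ equals $v$ multiplied by the unit $(p-1)!/\prod_i(c_i-1)!.$

Consider the element $a=-\sum_{\alpha\in K^\times}\alpha^{-1}[\alpha x]$ of the augmentation ideal $I$ of $K[X].$ Its class in $I/I^2=X\otimes K$ is $x'.$ It acts on $N$ as $\ell,$ and $a^p=0$ because $X$ is elementary abelian. In the normalized bar complex of $X$ with coefficients in $N,$ the boundary of $u\otimes a^{p-1}\otimes a$ is therefore $\ell^{p-1}u\otimes a.$ So the class of $v\otimes x'$ vanishes in $H_1(X,N),$ and hence in $H_1(X,H_k(A,\OO)).$

Compare the Lyndon--Hochschild--Serre spectral sequences of $X\times \bigoplus_iKv_i$ and of $X\ltimes A.$ We see that $\omega$ has filtration at most one and that its image in $E^\infty_{1,k}$ is represented by $v\otimes x'.$ Thus $\omega$ has filtration zero, which is (A).

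(B) The group $(K^\times)^{k+1}$ has order prime to $p.$ Its element $(t,s_1,\dots,s_k)$ acts on $L$ and $G$ by the $K$-linear automorphism
$$x\mapsto tx, \hspace{1cm} u_{i,e}\mapsto s_it^eu_{i,e}.$$
The class $\omega$ is an eigenvector with the character $\chi=t^ps_1\cdots s_k.$ By (A) it suffices to show that $\chi$ does not occur in $H_n(A,\OO).$ By the universal coefficient formula, it is enough to check this for
$$H_n(A,K)=\bigoplus_{n_1+\dots+n_k=n}H_{n_1}(A_1,K)\otimes \dots \otimes H_{n_k}(A_k,K).$$
If $\chi$ occurs in a summand, then all $n_i\geq 1.$ As $n=k+1,$ all $n_i\leq 2.$ The characters of $H_1(A_i,K)$ are $s_it^e$ and $(s_it^e)^p,$ where $0\leq e<c_i.$ Those of $H_2(A_i,K)$ are these characters and products of two of them. So the exponent of $s_i$ is one of $1,p,2,p+1,2p.$ Only the first is congruent to $1$ modulo $p^2-1.$ Hence the $i$-th factor contributes $s_it^{e_i},$ and the total exponent of $t$ lies between $0$ and $\sum(c_i-1)=p-1.$ It is not congruent to $p$ modulo $p^2-1.$ This proves (B).

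(C) Let $T=T^{\sf G}\otimes \OO$ be the complex built from the cover $\ff$ with trivial coefficients. Choose elements with leading terms $x',v_1',\dots,v_k'$ in the augmentation ideals over $\OO$ of the commuting subgroups $\exp(\OO x),\exp(\OO v_1),\dots,\exp(\OO v_k).$ The antisymmetrization of their tensor product is a cycle
$$z\in F^wT_{n,0}, \hspace{1cm} w=1+\sum_ic_i,$$
which represents $\omega.$ By Lemma \ref{lemma_T} we have $H_n(\gr\: T)\cong H_n^{\sf S}(L)\otimes \OO.$ The leading term of $z$ corresponds to the class of $x'\wedge v'_1\wedge \dots \wedge v'_k.$

This class is non-zero. Indeed, map it to the Chevalley--Eilenberg homology of the $K$-Lie algebra $\ff'/p\ff'.$ All boundaries there lie in the exterior algebra on the $u'_{i,e},$ and our element does not.

The finite group $H_n(\gr\: T)$ has only finitely many non-zero weight components. By completeness, the weight filtration of $H_n(T)$ is therefore finite. Its $i$-th quotient is a subquotient of $H_n(\gr^iT).$ For $i=w$ this subquotient is proper, because $z$ is a boundary by (B) while its leading term is non-zero in $H_n(\gr^wT).$ So $|H_n(T)|<|H_n(\gr\: T)|,$ and the assertion follows.
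\end{proof}

\subsection{The exact range}

\begin{theorem}\label{th_main}
Let $p$ be an odd prime, $1\leq c<p$ and $n\geq 1.$ The following are equivalent:
\begin{enumerate}
\item $H_n(G,\ZZ)\cong H_n^{\sf S}(L)$ for every finite $p$-group $G=\exp L$ of class at most $c;$
\item $(n-1)(c-1)\leq p-2.$
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{th_trivial} shows that (2) implies (1). If (2) fails, Proposition \ref{prop_counter} provides a counterexample to (1).
\end{proof}

\end{document}
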